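\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\tg}{{}^t\mathfrak g}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\y}{\boldsymbol y}
\newcommand{\PP}{\boldsymbol P}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Om}{\mathrm{Om}}

\begin{document}

\title[Populations and the Gauss Decomposition]
{Populations of Critical Points and the Gauss Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Mukhin--Varchenko and Frenkel, a population of critical points
attached to a simple Lie algebra is isomorphic to the flag variety of the Langlands
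dual group, and the degrees of its polynomials single out the Bruhat cells.
We give a short proof. All polynomials of the population are obtained as matrix
coefficients of one solution of a linear differential equation. Both the
isomorphism and its inverse are given by formulas.
\end{abstract}

\maketitle

\section{Introduction}

Scherbak and Varchenko \cite{ScV} found that critical points of $sl_2$ master
functions may fill whole curves. For a general simple Lie algebra $\g$ of rank $r$,
a critical point is encoded by a tuple of polynomials $\y=(y_1,\dots,y_r)$.
Solving a Wronskian equation, one can move any single $y_i$ in a pencil.
The tuples reached by repeating such moves form a population \cite{MV1}.

A population is isomorphic to the flag variety $G/B_-$ of the Langlands dual group.
This was shown for types $A_r,B_r,C_r$ in \cite{MV1}, for $G_2$ in \cite{BM}, and for
all simple $\g$ by Mukhin and Varchenko \cite{MV2} and by Frenkel \cite{F}.

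Both general proofs pass through Miura opers. The proof in \cite{MV2} starts from
the results of \cite{MV1} that the moves can be iterated and produce a projective
variety. It uses Riccati equations to place the monodromy of an oper in every Borel
subgroup, obtains surjectivity by a density argument, and identifies the Bruhat
cells by parametrizing them along reduced words. The proof in \cite{F} uses the
local theory of opers with regular singularities, which relates residues to relative
positions of two Borel reductions.

The proof in this paper needs none of these steps. We write down the map from
$G/B_-$ to the population. Given a critical point $\y^0$, solve
\[
 Y'+\sum_{i=1}^r T_i\prod_{j=1}^r (y_j^0)^{-a_{i,j}}\,F_i\,Y=0
\]
in the lower unipotent subgroup of $G$. For $g\in G$ put
\[
 y_j^g(x)=y_j^0(x)\;\xi_j\big(Y(x)\,g\,v_j\big),
\]
where $v_j$ and $\xi_j$ are the lowest weight vector and covector of the $j$-th
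fundamental representation. The Serre relations show that $y_j^g$ is a polynomial.
The Gauss decomposition of $Y(x)g$ then gives both the Wronskian equations and the
inverse of the map $gB_-\mapsto\y^g$. Since the inverse is visibly regular, we get
an isomorphism of algebraic varieties and not just a bijection. Only standard facts
on simple groups, listed in Section \ref{group}, are used without proof.
Kac--Moody algebras, which are also considered in \cite{F}, are not treated here.

\medskip

Several ingredients have appeared before. The equation for $Y$ occurs in
\cite[Section 6]{MV2}, where its solutions are built from the population; we go in
the opposite direction. The local computation in Proposition \ref{poly} is a form of
the observation of \cite{FFR,F} that the Bethe equations make a singularity of an oper
removable. The work closest to our formula for $y_j^g$ is that of Zeitlin \cite{Z}.
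He derives the Wronskian equations for generalized minors from an identity of Fomin
and Zelevinsky \cite{FZ}, with polynomiality of the minors as part of the hypotheses.
For type $A_r$ see \cite{MV1,SV}. The use of the Gauss decomposition and of
fundamental matrix coefficients goes back to the solution of the Toda equations by
Leznov and Saveliev \cite{LS}; compare \cite{N}. The recursion in Section
\ref{inverse} is a linear version of the gauge fixing of Drinfeld and Sokolov
\cite{DS}, and rests on Kostant's principal $sl_2$ \cite{K}. The elementary
Lemmas \ref{fertile} and \ref{degree} come from \cite{MV1} and are reproved.

\medskip

Section \ref{crit} contains the definitions and the main result, Theorem \ref{main}.
In Section \ref{coef} we construct the polynomials $y_j^g$. The isomorphism is
established in Section \ref{flag}, and the Bruhat cells are identified in Section
\ref{cells}. In Section \ref{opers} we deduce the statements on Miura opers in the
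form given to them in \cite{MV2}.

\section{Master functions and populations}\label{crit}

\subsection{Critical points}
Let $\g$ be a complex simple Lie algebra with simple roots $\al_1,\dots,\al_r$,
Cartan matrix $a_{i,j}=\langle\al_j,\al_i^\vee\rangle$, and Weyl group $\W$.
Write $w\cdot\lambda=w(\lambda+\rho)-\rho$, where $\langle\rho,\al_i^\vee\rangle=1$
for all $i$. Fix finitely many distinct points $z_s\in\C$ and dominant integral
weights $\La_s$. Up to a factor independent of the variables $t^{(i)}_j$,
$1\le i\le r$, $1\le j\le l_i$, the {\it master function} is
\[
 \Phi=\prod_{i,j,s}\big(t^{(i)}_j-z_s\big)^{-(\La_s,\al_i)}
 \prod_{(i,j)<(k,p)}\big(t^{(i)}_j-t^{(k)}_p\big)^{(\al_i,\al_k)} .
\]
A {\it critical point} is a point at which no factor has a zero or a pole and
$d\log\Phi=0$. It is {\it represented} by the tuple $\y=(y_1,\dots,y_r)$ with
$y_i=\prod_j(x-t^{(i)}_j)$, regarded as a point of $\PP(\C[x])^r$.

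For any tuple $\y$ of non-zero polynomials set
\[
 T_i=\prod_s(x-z_s)^{\langle\La_s,\al_i^\vee\rangle},\qquad
 u_i(\y)=T_i\prod_{j=1}^r y_j^{-a_{i,j}},\qquad
 \La_\infty(\y)=\sum_s\La_s-\sum_{i=1}^r(\deg y_i)\,\al_i .
\]
We call $\La_\infty(\y)$ the {\it weight} of $\y$. Let $W(f,g)=f'g-fg'$.
The tuple $\y$ is {\it fertile} if for each $i$ some polynomial $\tilde y_i$ solves
\begin{equation}\label{wr}
 W(y_i,\tilde y_i)=T_i\prod_{j\ne i}y_j^{-a_{i,j}},
 \qquad\text{equivalently,}\qquad (\tilde y_i/y_i)'=-u_i(\y).
\end{equation}
It is {\it generic} if each $y_i$ has simple roots and is coprime to
$T_i\prod_{j\ne i}y_j^{-a_{i,j}}$. By definition, critical points give generic tuples.

\begin{lemma}[\cite{MV1}]\label{fertile}
For a generic tuple, fertility is equivalent to representing a critical point.
\end{lemma}

\begin{proof}
The poles of $u_i(\y)$ are the roots $t=t^{(i)}_j$ of $y_i$. Write
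$u_i(\y)=q(x)/(x-t)^2$, so that $q(t)\neq0$. The residue at $t$ is $q'(t)$, while
$\partial\log\Phi/\partial t^{(i)}_j=-\frac12(\al_i,\al_i)\,q'(t)/q(t)$.
So the critical point equations say that every $u_i(\y)$ has a rational primitive.
Such a primitive has only simple poles, at the roots of $y_i$, and hence has the
form $-\tilde y_i/y_i$.
\end{proof}

\subsection{Populations}
A fertile tuple $\y$ lies on $r$ projective lines
\[
 \ell_i(\y)=\{(y_1,\dots,c_1y_i+c_2\tilde y_i,\dots,y_r)\ |\ (c_1:c_2)\in\PP^1\}
 \ \subset\ \PP(\C[x])^r .
\]
They do not depend on the choice of $\tilde y_i$ or on the scaling of the $y_j$.
Passing from $\y$ to a point of $\ell_i(\y)$ is called {\it reproduction} in
direction $i$.

From now on $\y^0$ is a fixed tuple of polynomials representing a critical point.
Its {\it population} $P$ consists of all tuples reached from $\y^0$ by finitely many
reproductions. We do not assume in advance that these tuples are fertile.

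\subsection{The dual group}\label{group}
The Langlands dual algebra $\tg$ has Chevalley generators $E_i,F_i,H_i$ with
$[H_j,E_i]=a_{i,j}E_i$, $[H_j,F_i]=-a_{i,j}F_i$, $[E_i,F_j]=\delta_{i,j}H_i$.
They satisfy the Serre relations
\begin{equation}\label{serre}
 (\ad F_i)^{1-a_{k,i}}F_k=0,\qquad i\ne k .
\end{equation}
Let $G$ be the simply connected group of $\tg$, and let $H$, $N_\pm$, $B_\pm=HN_\pm$
be its standard subgroups. Its Weyl group is $\W$. Let $G_i\cong \mathrm{SL}(2,\C)$
be the subgroup corresponding to $E_i,H_i,F_i$.

Let $L_j$ be the irreducible $G$-module with lowest weight vector $v_j$ such that
$H_iv_j=-\delta_{i,j}v_j$, and put $\tilde v_j=E_jv_j$. The group $G_i$ fixes $v_j$
for $j\ne i$ and acts on the span of $v_i,\tilde v_i$ by its standard representation.
Let $\xi_j\in L_j^*$ equal $1$ on $v_j$ and $0$ on the other weight spaces.
Then $\xi_j$ is $N_+$-invariant, and comparison of weights gives
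\begin{equation}\label{xi}
 \xi_jF_i=0\quad(i\ne j),\qquad \xi_jF_j^2=0,\qquad F_i\tilde v_j=\delta_{i,j}v_j .
\end{equation}

We use the following standard facts, see \cite{H} and, for (b), also
\cite[Corollary 2.5]{FZ}.
\begin{enumerate}
\item[(a)] The subgroups $G_1,\dots,G_r$ generate $G$.
\item[(b)] Multiplication identifies $N_+\times H\times N_-$ with the open set of
those $g\in G$ for which all $\xi_j(gv_j)$ are non-zero. If $g=mhn$ is this
{\it Gauss decomposition}, then $h=\prod_j\xi_j(gv_j)^{-H_j}$.
\item[(c)] The projective variety $G/B_-$ is the disjoint union of the
{\it Bruhat cells} $B_w=B_-wB_-/B_-$, $w\in\W$. If $l(s_iw)>l(w)$, then
$w^{-1}\al_i$ is a positive root.
\end{enumerate}

We regard $G$ as a closed subgroup of the invertible elements of a matrix algebra
$\E$. Let $\rho^\vee=\sum_i\rho_iH_i$ be defined by $[\rho^\vee,E_i]=E_i$ for all $i$,
and let $\E_k$ be the eigenspace of $\ad\rho^\vee$ in $\E$ with eigenvalue $k$.
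Then $N_\pm\subset1+\E_{\pm1}+\E_{\pm2}+\cdots$.

\subsection{The main theorem}

\begin{theorem}\label{main}
${}$
\begin{enumerate}
\item[(i)] All tuples of $P$ are fertile and have degrees bounded by some $d$.
The set $P$ is a closed subvariety of $\PP(\C[x]_{\le d})^r$, and there is an
isomorphism of algebraic varieties $\beta:G/B_-\to P$ with $\beta(B_-)=\y^0$.
\item[(ii)] The population contains a tuple of dominant weight. If
$\beta(g_0B_-)$ is such a tuple and $\La$ is its weight, then for every $w\in\W$
\[
 \beta(g_0B_{w^{-1}})=P_w,\qquad\text{where}\quad
 P_w=\{\y\in P\ |\ \La_\infty(\y)=w\cdot\La\}.
\]
\end{enumerate}
\end{theorem}

\section{Matrix coefficients}\label{coef}

For a tuple $\y$ of non-zero polynomials put $U_{\y}=\sum_iu_i(\y)F_i$.
Write $U=U_{\y^0}$.

\subsection{Polynomiality}

\begin{proposition}\label{poly}
The equation $Y'+UY=0$ has a rational solution $Y$ with values in $N_-$, and
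$y_j^0\,\xi_j(Yv)$ is a polynomial for all $j$ and all $v\in L_j$.
\end{proposition}

\begin{proof}
We drop the superscript $0$. Fix $t\in\C$ and let $J=\{i\ |\ y_i(t)=0\}$. As $\y$ is
generic, $a_{i,j}=0$ for distinct $i,j\in J$, so the $F_i$ with $i\in J$ commute.
Put $M=\sum_{i\in J}(\tilde y_i/y_i)F_i$. By \eqref{wr} we have
$M'=-\sum_{i\in J}u_iF_i$, so the substitution $Y=e^MZ$ turns the equation into
\[
 Z'+\sum_{k\notin J}u_k\,e^{-\ad M}(F_k)\,Z=0 .
\]
By \eqref{serre}, $e^{-\ad M}(F_k)$ is a linear combination, with constant coefficients
in $\operatorname{Lie}N_-$, of the functions $\prod_{i\in J}(\tilde y_i/y_i)^{p_i}$
with $0\le p_i\le-a_{k,i}$. Multiplication by
$u_k=y_k^{-2}\,T_k\prod_{i\ne k}y_i^{-a_{k,i}}$ clears these denominators, and
$y_k(t)\ne0$. Hence the new equation is regular at $t$ and has a holomorphic
$N_-$-valued solution $Z$ near $t$.

Thus the original equation has a meromorphic $N_-$-valued solution near every point
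of $\C$. Two such solutions differ locally by a constant right factor. Since $\C$ is
simply connected, there is a solution $Y$ meromorphic on all of $\C$.
Write $Y=\sum_{k\ge0}Y_k$ with $Y_k\in\E_{-k}$. Then $Y_0=1$ and $Y_{k+1}'=-UY_k$.
A meromorphic function on $\C$ with rational derivative is rational, so $Y$ is
rational by induction on $k$.

Near $t$ we have $Y=e^MZ$ with $Z$ holomorphic. By \eqref{xi}, the covector
$y_j\xi_je^M$ equals $y_j\xi_j+\tilde y_j\,\xi_jF_j$ if $j\in J$, and $y_j\xi_j$
otherwise. So the rational function $y_j\xi_j(Yv)$ has no pole at any $t\in\C$.
\end{proof}

Fix such a $Y$. For $g\in G$ define the polynomials
\begin{equation}\label{yg}
 y_j^g=y_j^0\,\xi_j(Ygv_j),\qquad \tilde y_j^g=y_j^0\,\xi_j(Yg\tilde v_j),
\end{equation}
and put $\y^g=(y_1^g,\dots,y_r^g)$. For the identity element we get $\y^0$,
because $Yv_j=v_j$.

\subsection{The Gauss decomposition}
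Suppose that none of $y_1^g,\dots,y_r^g$ is the zero polynomial. By (b),
\begin{equation}\label{gauss}
 Yg=m\,h\,n,\qquad h=\prod_j(y_j^0/y_j^g)^{H_j},
\end{equation}
where $m$ and $n$ are rational functions of $x$ with values in $N_+$ and $N_-$.

\begin{lemma}\label{key}
Under this assumption,
\begin{align}
 n'+U_{\y^g}\,n&=0,\label{eqn}\\
 (\tilde y_i^g/y_i^g)'&=-u_i(\y^g),\qquad i=1,\dots,r,\label{eqw}\\
 m'+[U,m]&=mR,\qquad R=\sum_j\log'(y_j^g/y_j^0)\,H_j .\label{eqm}
\end{align}
\end{lemma}

\begin{proof}
We have $h^{-1}F_ih=\prod_j(y_j^g/y_j^0)^{-a_{i,j}}F_i$, so $h^{-1}Uh=U_{\y^g}$.
Put $b=mh$. The equation $(bn)'+Ubn=0$ reads
\[
 n'n^{-1}=-b^{-1}b'-b^{-1}Ub .
\]
Modulo $\operatorname{Lie}B_+$ the right side is $-h^{-1}Uh=-U_{\y^g}$. Both
$n'n^{-1}$ and $U_{\y^g}$ take values in $\operatorname{Lie}N_-$, and \eqref{eqn}
follows.

The covector $\xi_ib$ is a multiple of $\xi_i$, and $nv_i=v_i$. Hence
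$\tilde y_i^g/y_i^g=\xi_i(n\tilde v_i)$. The vector $n\tilde v_i-\tilde v_i$ is a
multiple of $v_i$, so $U_{\y^g}n\tilde v_i=u_i(\y^g)v_i$ by \eqref{xi}. Now
\eqref{eqn} gives \eqref{eqw}.

Finally, $h'=-Rh$ and $hn'=-Uhn$. Therefore
$0=(mhn)'+Umhn=(m'-mR-mU+Um)\,hn$, which is \eqref{eqm}.
\end{proof}

\section{Populations and flag varieties}\label{flag}

In this section we prove part (i) of Theorem \ref{main}.

\subsection{The map $\beta$}\label{map}
Call $g\in G$ good if all $y_j^g$ are non-zero. The identity element is good.
Let $g$ be good. By \eqref{eqw} the tuple $\y^g$ is fertile, and $y_i^g,\tilde y_i^g$
are linearly independent. If $\kappa\in G_i$ and $\kappa v_i=c_1v_i+c_2\tilde v_i$,
then \eqref{yg} gives
\begin{equation}\label{line}
 \y^{g\kappa}=(y_1^g,\dots,c_1y_i^g+c_2\tilde y_i^g,\dots,y_r^g).
\end{equation}
So $g\kappa$ is good. Every $(c_1,c_2)\ne(0,0)$ occurs, and thus
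\[
 \{\y^{g\kappa}\ |\ \kappa\in G_i\}=\ell_i(\y^g).
\]
In other words, reproduction in direction $i$ is right multiplication by $G_i$.
By (a), all elements of $G$ are good and $P=\{\y^g\ |\ g\in G\}$.

The polynomial $y_j^g$ is the image of $gv_j$ under a fixed linear map
$L_j\to\C[x]$, and $B_-$ preserves the line $\C v_j$. Hence the degrees are bounded
by some $d$, and
\[
 \beta:G/B_-\to\PP(\C[x]_{\le d})^r,\qquad gB_-\mapsto\y^g,
\]
is a morphism with image $P$. The image is closed because $G/B_-$ is projective.

\subsection{The inverse map}\label{inverse}
Let $x_0\in\C$ be a point at which no $T_j$ and no $y_j^0$ vanishes. Then $U$ and $Y$
are regular at $x_0$. The open sets
\[
 P(x_0)=\{\y\in P\ |\ y_j(x_0)\ne0\ \text{for all}\ j\}
\]
cover $P$. If $\y^g\in P(x_0)$, then the factors in \eqref{gauss} are regular at $x_0$
by (b), and
\begin{equation}\label{inv}
 gB_-=Y(x_0)^{-1}\,m(x_0)\,B_- .
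\end{equation}
It remains to express $m(x_0)$ as a regular function of the point $\y^g\in P(x_0)$.

Write $m=\sum_{k\ge0}m_k$ with $m_k\in\E_k$ and $m_0=1$. The component of \eqref{eqm}
in $\E_k$ is
\[
 [U,m_{k+1}]=m_kR-m_k' .
\]
The numbers $\lambda_i=u_i(\y^0)(x_0)$ are non-zero, and the elements
$\sum_i2\rho_i\lambda_i^{-1}E_i$, $\ 2\rho^\vee$, $\ U(x_0)=\sum_i\lambda_iF_i$ form an
$sl_2$-triple. In a finite-dimensional $sl_2$-module the lowering operator is
injective on vectors of positive weight. So $\ad U(x):\E_{k+1}\to\E_k$, $k\ge0$, is
injective at $x=x_0$. By Cramer's rule it has a left inverse $K_k(x)$ which is
rational in $x$ and regular at $x_0$. This $K_k$ does not depend on $g$, and
\[
 m_{k+1}=K_k\,(m_kR-m_k').
\]
By induction, the entries of $m(x_0)$ are fixed polynomials in the values at $x_0$ of
the functions $\log'y_j^g$ and their derivatives. These values are regular functions
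on $P(x_0)$. Hence \eqref{inv} defines a morphism $P(x_0)\to G/B_-$ inverse to $\beta$
over $P(x_0)$. Part (i) of Theorem \ref{main} is proved. \qed

\subsection{Remarks}\label{remarks}
The remarks below are not needed for Theorem \ref{main}.

\smallskip
{\bf 1.} Genericity of $\y^0$ entered only through Proposition \ref{poly}. The
conclusion of that proposition holds for every tuple $\y^g\in P$, with $n$ in place of
$Y$. This follows from \eqref{eqn} and the equality
$y_j^g\,\xi_j(nv)=y_j^0\,\xi_j(Ygv)$. So any tuple of $P$ may serve as $\y^0$, here
and in Section \ref{opers}.

\smallskip
{\bf 2.} One may define the population by allowing only generic tuples in the
reproduction and then taking the closure. The result is the same. Indeed, let $\y$ be
generic and fertile. Then $y_i$ is coprime to $W(y_i,\tilde y_i)$. So is
$cy_i+\tilde y_i$ for all but finitely many $c$, and then it has simple roots. Thus
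almost all points of $\ell_i(\y)$ are generic. Let $Q$ be the set of $g$ for which
$\y^g$ is reached through generic tuples. We get $QG_i\subset\overline Q$, hence
$\overline QG_i\subset\overline Q$, and $\overline Q=G$ by (a). In particular, tuples
representing critical points are dense in $P$.

\section{Bruhat cells}\label{cells}

\subsection{Degrees on a line}

\begin{lemma}[\cite{MV1}]\label{degree}
Let $\y$ be fertile and $p=\langle\La_\infty(\y)+\rho,\al_i^\vee\rangle$.
If $p>0$, then all points of $\ell_i(\y)$ other than $\y$ have weight
$s_i\cdot\La_\infty(\y)$. If $p\le0$, then $\ell_i(\y)$ contains a tuple whose $i$-th
polynomial has degree less than $\deg y_i$.
\end{lemma}

\begin{proof}
Subtracting a multiple of $y_i$ from $\tilde y_i$, we may assume that their degrees
differ. Then $\deg W(y_i,\tilde y_i)=\deg y_i+\deg\tilde y_i-1$, and \eqref{wr} gives
$\deg\tilde y_i=\deg y_i+p$. In particular $p\ne0$. Both claims follow, since
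$s_i\cdot\La_\infty(\y)=\La_\infty(\y)-p\,\al_i$.
\end{proof}

\subsection{Proof of part (ii) of Theorem \ref{main}}
By Lemma \ref{degree}, a tuple of $P$ with the smallest sum of degrees has dominant
weight. Let $\beta(g_0B_-)$ be any tuple of dominant weight $\La$. We show that
$\beta(g_0B_{w^{-1}})\subset P_w$ by induction on $l(w)$. For $l(w)=0$ this is the
definition of $\La$.

Assume the inclusion for $w$, and let $l(s_iw)>l(w)$. A point of $g_0B_{w^{-1}s_i}$ has
the form $g\dot s_iB_-$, where $gB_-\in g_0B_{w^{-1}}$ and $\dot s_i\in G_i$ represents
$s_i$. The vector $\dot s_iv_i$ is a multiple of $\tilde v_i$. So by \eqref{line} the
tuple $\y^{g\dot s_i}$ lies on $\ell_i(\y^g)$ and differs from $\y^g$. The weight of
$\y^g$ is $w\cdot\La$, and by (c)
\[
 \langle w\cdot\La+\rho,\al_i^\vee\rangle=\langle\La+\rho,w^{-1}\al_i^\vee\rangle>0 .
\]
By Lemma \ref{degree}, $\y^{g\dot s_i}$ has weight $s_iw\cdot\La$. This completes the
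induction.

The sets $\beta(g_0B_{w^{-1}})$ cover $P$. The sets $P_w$ are disjoint, because
$\La+\rho$ is regular. Hence all the inclusions are equalities. \qed

\section{Miura opers}\label{opers}

We now translate Theorem \ref{main} into the language of
\cite[Sections 4 and 5]{MV2}.

\subsection{Definitions}
A {\it Miura oper} is an operator $\partial+\sum_iF_i+V$, where $\partial=d/dx$ and $V$
is a rational function with values in $\operatorname{Lie}H$. Define
$\varpi_j\in\operatorname{Lie}H$ by $[\varpi_j,E_i]=\delta_{i,j}E_i$. For a tuple $\y$
put $\tau_{\y}=\prod_jy_j^{-H_j}T_j^{\varpi_j}$. The branches of this $H$-valued function
differ by central elements of $G$, and
$\tau_{\y}F_i\tau_{\y}^{-1}=u_i(\y)^{-1}F_i$. The Miura oper associated with $\y$ is
\[
 D_{\y}=\tau_{\y}\,(\partial+U_{\y})\,\tau_{\y}^{-1}
 =\partial+\sum_iF_i+\sum_j\big(\log'(y_j)\,H_j-\log'(T_j)\,\varpi_j\big).
\]
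It determines $\y\in\PP(\C[x])^r$, since the $H_j$ are linearly independent.

Put $D=D_{\y^0}$ and $\tau=\tau_{\y^0}$. The function $\Psi=\tau Y$ is a $B_-$-valued
solution of $D\Psi=0$. Since $Y$ is rational, the monodromy of $D$ is central. So the
horizontal sections of the associated bundle with fiber $G/B_-$ are the single-valued
maps $x\mapsto\Psi(x)gB_-$. They form a variety $\Gamma$, which we identify with $G/B_-$
by means of $gB_-$.

Let $\Om_D$ be the set of Miura opers of the form $\gamma D\gamma^{-1}$, where $\gamma$
is a rational $N_+$-valued function. Let $\Om_D^0\subset\Om_D$ consist of those reached
from $D$ through a chain of Miura opers, each step being a conjugation by some
$e^{fE_i}$ with $f\in\C(x)$. Let $S$ assign to $\gamma D\gamma^{-1}\in\Om_D$ the section
$x\mapsto\gamma(x)^{-1}B_-$.

\subsection{Gauge equivalent opers}

\begin{theorem}\label{miura}
We have $\Om_D=\Om_D^0=\{D_{\y}\ |\ \y\in P\}$ and $S(D_{\y})=\beta^{-1}(\y)$.
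Thus $S:\Om_D\to\Gamma$ is an isomorphism, the variety structure on $\Om_D$ being that
of $P$.
\end{theorem}

\begin{proof}
For $g\in G$ take the decomposition \eqref{gauss} and put
$\gamma_g=\tau m^{-1}\tau^{-1}$. This is a rational $N_+$-valued function. Since
$\tau h=\tau_{\y^g}$, we have
\[
 \gamma_g\Psi g=\tau_{\y^g}\,n .
\]
The left side is a $G$-valued solution for $\gamma_gD\gamma_g^{-1}$. By \eqref{eqn}, the
right side is a $B_-$-valued solution for $D_{\y^g}$. Hence
\[
 \gamma_gD\gamma_g^{-1}=D_{\y^g},\qquad \gamma_g^{-1}B_-=\Psi gB_- .
\]

Conversely, let $\gamma D\gamma^{-1}\in\Om_D$. Its coefficients lie in
$\operatorname{Lie}B_-$, so locally it has a $B_-$-valued solution. This solution equals
$\gamma\Psi g$ for some $g\in G$. Then $\gamma^{-1}B_-=\Psi gB_-=\gamma_g^{-1}B_-$, and
$\gamma=\gamma_g$ because $N_+\cap B_-=\{1\}$. This gives the description of $\Om_D$ and
the formula for $S$. In particular, $S$ is well defined.

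Finally, for $\kappa\in G_i$ we have
$\gamma_g\gamma_{g\kappa}^{-1}B_-=\tau_{\y^g}\,n\,\kappa B_-$. So
$\gamma_g\gamma_{g\kappa}^{-1}$ takes values in the intersection of $N_+$ with the
minimal parabolic subgroup $B_-G_iB_-$, that is, in $e^{\C E_i}$. By (a), every
$D_{\y^g}$ lies in $\Om_D^0$.
\end{proof}

In \cite{MV2} the population is mapped to $G/B_-$ by evaluating $S(D_{\y})$ at a regular
point $x_0$. By Theorem \ref{miura}, that map is $\phi=\Psi(x_0)\,\beta^{-1}$. The element
$\Psi(x_0)\in B_-$ preserves every Bruhat cell. So if $\y^0$ has dominant weight, which
may be arranged by Remark 1 of Section \ref{remarks}, then part (ii) of Theorem
\ref{main} with $g_0=1$ gives $\phi(P_w)=B_{w^{-1}}$ for all $w\in\W$.

\end{document}
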